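# Cosmological Stability in Interacting Scalar-Torsion $f(T,\phi)$ Gravity: Which Histories Survive Spatial Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inhomogeneous perturbations of a scalar field that couples to torsion through $F(\phi)T$ and exchanges energy and momentum with cold dark matter. On flat backgrounds a Lorentz constraint hides the scalar mode. We derive the quadratic action at all wavelengths in open and closed universes, where this mode propagates. Its squared sound speed contains a term proportional to $F_{,\phi}/\dot\phi$, so every reversal of the field causes a Laplacian instability, however small the curvature and the coupling. For $F<0$, no complete orbit from a radiation point to an accelerating attractor is stable. For histories that begin at a finite time we obtain a sharp criterion: a stable sequence of radiation, scaling matter and quintessence eras exists if and only if $1+2\beta>0$, $\beta s\ge0$ and $Q\lambda<0$. We also give late-time conditions for each accelerating attractor, and a region where the quintessence point attracts every solution with no ghost or Laplacian instability at any time.

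## I. Introduction

The acceleration of the Universe, first inferred from supernovae [1], is often attributed to a scalar field. If the field couples to dark matter, the matter era is replaced by a scaling era [2]. Amendola and Tsujikawa [3] added a momentum coupling within the Sorkin-Schutz description of fluids [4]. Teleparallel gravity allows a further coupling, between the field and the torsion scalar $T$ [5].

Rodriguez-Benites, Gonzalez-Espinoza, Otalora and Alva-Morales [6] combined the three couplings. They found scaling eras, a scaling attractor $h$, and two accelerating attractors: a quintessence point $g$ and a de Sitter point $b$. Extended couplings were considered in [7]. The stability established in [6] concerns homogeneous, spatially flat perturbations only.

The existing perturbation theory does not settle the inhomogeneous problem. For flat backgrounds with $f_{,TT}\neq0$, Ref. [8] found a scalar mode with $c_s^2=1$; see [9] for a recent flat-space extension. The model of [6] has $f_{,TT}=0$, and then a constraint removes this mode [10]. Curved backgrounds have been perturbed in $f(T)$ gravity [11,12], which has no scalar kinetic term. Nonflat teleparallel dark energy has been compared with data using the flat-space effective gravitational coupling [13].

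Here we determine which attractors and histories of [6] are free of ghost and Laplacian instabilities at any nonzero curvature. Section II eliminates the Lorentz variables, and Section III expands the matter action. Section IV derives the stability conditions and applies them to the attractors. Section V treats whole histories, and Section VI collects our conclusions. We set $8\pi G=1$ and use signature $(-+++)$.

## II. Teleparallel Gravity on Slices of Constant Field

In the Weitzenböck gauge,
$$T=-R-2\nabla_\mu\big(e^{A\mu}\nabla_\nu e_A{}^\nu\big).$$
Consider the Lagrangian $-\mathcal M(\phi)T/2$. Where $\dot\phi\ne0$, take the level sets of $\phi$ as time slices, with lapse $\mathcal N$, normal $n^\mu$, metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$. We have
$$R={}^{(3)}\!R+K_{ij}K^{ij}-K^2+2\nabla_\mu(Kn^\mu-n^\nu\nabla_\nu n^\mu),$$
$$K=n^A\nabla_\nu e_A{}^\nu+\vartheta,\qquad \vartheta\equiv e_A{}^\mu\partial_\mu n^A .$$
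After integration by parts the terms $\dot{\mathcal M}K$ cancel, leaving
$$S_g=\frac12\int dt\,d^3x\,\mathcal N\sqrt\gamma\,\mathcal M\big({}^{(3)}\!R+K_{ij}K^{ij}-K^2\big)-\int dt\,\dot{\mathcal M}\,W,\qquad W=\int d^3x\sqrt\gamma\,\vartheta .\tag{1}$$
The six Lorentz variables enter only through $W$.

To evaluate $W$ we use Ashtekar's self-dual variables, whose relation to teleparallel gravity is known [14]. Choose a frame adapted to the slice, with triad $e^i$ and Levi-Civita connection $\Gamma^i$. On the slice, the teleparallel connection has a rotation part $\omega^i$ and a boost part $\kappa^i$, with $\operatorname{tr}\kappa=\vartheta$. Its flatness means that $\mathcal A=\omega+i\kappa$ is a flat complex $SO(3)$ connection. Since $D_{\mathcal A}e^i=\epsilon_{ijk}(\mathcal A-\Gamma)^j\wedge e^k$,
$$W=\operatorname{Im}\mathcal W,\qquad \mathcal W=\frac12\int e^i\wedge D_{\mathcal A}e^i .\tag{2}$$

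An FLRW background with curvature $\mathcal K=\pm1/a^2$ has $\mathcal A=\Gamma+\xi e$, with $\xi^2=\mathcal K$. Up to parity there are three real branches [11,15]:

- The closed branch $C$ has real $\xi$. Here we set $B=\tilde B=0$.
- The open branches $O_\pm$ have $\xi=iB$ with $B=\pm1/a$. Here we set $\tilde B=1/B$.

In all cases $T=6(H^2-2HB-\mathcal K)$.

A Lorentz transformation acts on $\mathcal A$ as a complex rotation, which we move onto the triad. Thus $\mathcal A$ keeps its background value, and the triad is multiplied by $1+S=e^{\Theta}e^{h}$. The real symmetric matrix $h_{ij}$ is the metric perturbation, and $\Theta_{ij}=\epsilon_{ijk}\theta_k$ with $\theta$ complex. Equation (2) gives, exactly,
$$\mathcal W=\int\Big[3\xi+2\xi\operatorname{tr}S+\frac\xi2\big((\operatorname{tr}S)^2-\operatorname{tr}S^2\big)+\frac12\epsilon_{mlj}S_{im}\nabla_lS_{ij}\Big],$$
with the background volume element and physical gradient. The second-order part is
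$$\mathcal W_2=\int\Big[\frac\xi2\big((\operatorname{tr}h)^2+\operatorname{tr}h^2\big)+\frac12h\cdot\operatorname{curl}h-\xi\theta^2+\frac12\theta\cdot\operatorname{curl}\theta+\theta\cdot(\nabla\operatorname{tr}h-\nabla\cdot h)\Big].\tag{3}$$
This is holomorphic in $\theta$, so for $\dot{\mathcal M}\neq0$ the Lorentz equations are
$$(\operatorname{curl}-2\xi)\,\theta=\nabla\cdot h-\nabla\operatorname{tr}h .\tag{4}$$
On $O_\pm$ the normalizable solution is unique, because curl is self-adjoint and $\xi$ is imaginary. On $C$ it is unique up to Killing fields, which represent global Lorentz transformations.

For a scalar perturbation $h_{ij}=\zeta\delta_{ij}$, Eq. (4) gives $\theta=\nabla\zeta/\xi$. Hence, through second order,
$$W=\int\big[3Be^{2\zeta}-\tilde B(\nabla\zeta)^2\big].\tag{5}$$
For $\xi=0$, the divergence of (4) instead imposes $\nabla^2\zeta=0$. This is the flat-space constraint of [10].

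For tensor modes $\theta=0$, and $W$ contributes only the mass term $\frac B2\operatorname{tr}h^2$. These modes are luminal, and they are ghost-free if $\mathcal M>0$. For vector modes one can choose the gauge $h=0$, so $W$ does not contribute.

## III. Sorkin-Schutz Fluids with Energy and Momentum Couplings

The remaining part of the action of [6] is
$$S_M=\int d^4x\sqrt{-g}\,\big[X-V+\beta(2X)^{1-s/2}|Z|^s\big]-\sum_{I=m,r}\int d^4x\,\big[\sqrt{-g}\,\rho_I+J_I^\mu\partial_\mu\ell_I\big].$$
Here $X=-(\nabla\phi)^2/2$, $Z=u_m^\mu\nabla_\mu\phi$, $\rho_m=m(\phi)n_m$ and $\rho_r\propto n_r^{4/3}$. Our $\rho_m$ is the $\tilde\rho_m$ of [6]. The modulus makes the background equations of [6] valid for both signs of $\dot\phi$. Define
$$q=1+2\beta,\qquad Y=\tfrac12q\dot\phi^2,\qquad \eta_I=\rho_I+p_I,\qquad c_m^2=0,\qquad c_r^2=\tfrac13 .$$
Fluid quantities without a species index denote sums over species.

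Take $\mathcal N=1+\alpha$, shift $\mathcal N_i=\partial_i\psi$ and $\gamma_{ij}=e^{2\zeta}\bar\gamma_{ij}$. Write
$$J_I^0=\bar J_I^0(1+\Delta_I),\qquad J_I^i=J_I^0(\mathcal Nv_I^i-\mathcal N^i),\qquad j_I=\bar n_I\,\delta\ell_I .$$
Since $Z=\dot\phi/(\mathcal N\sqrt{1-v_m^2})$, the first bracket in $S_M$ equals $Y/\mathcal N^2-V+\frac12\beta s\dot\phi^2v_m^2$ to second order. The velocities therefore appear as $\frac12\mu_Iv_I^2-v_I\cdot\nabla j_I$, where
$$\mu_m=\rho_m+\beta s\dot\phi^2,\qquad \mu_r=\eta_r .\tag{6}$$
Eliminating them gives, through second order,
$$\frac{L_I}{a^3}=j_I\dot\Delta_I+\nabla\psi\cdot\nabla j_I-\frac{(\nabla j_I)^2}{2\mu_I}+\mathcal Np_Ie^{3\zeta}-\alpha\eta_I(1+\Delta_I)-\frac12\eta_Ic_I^2\delta_I^2,\tag{7}$$
with $\delta_I=\Delta_I-3\zeta$.

## IV. Interacting Scalar-Torsion Gravity with Curvature

### A. Cosmological dynamics

Equations (1), (5) and (7) give, through second order,
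$$\begin{aligned}\frac L{a^3}={}&\mathcal M\Big[-\frac{3e^{3\zeta}(H+\dot\zeta)^2}{\mathcal N}+2(\dot\zeta-H\alpha)\nabla^2\psi-\mathcal K(\nabla\psi)^2+\mathcal Ne^\zeta\big(3\mathcal K-2\nabla^2\zeta-(\nabla\zeta)^2\big)\Big]\\&+e^{3\zeta}\Big(\frac Y{\mathcal N}-\mathcal NV\Big)-\dot{\mathcal M}\big[3Be^{2\zeta}-\tilde B(\nabla\zeta)^2\big]+\sum_I\frac{L_I}{a^3}.\end{aligned}\tag{8}$$
The linear terms, together with the variation of the original action with respect to $\phi$, yield
$$3\mathcal M(H^2+\mathcal K)=Y+V+\rho,\tag{9}$$
$$2\mathcal M(\mathcal K-\dot H)=2Y+\eta+2\dot{\mathcal M}(H-B),\tag{10}$$
$$q(\ddot\phi+3H\dot\phi)=-V_{,\phi}-\rho_m(\ln m)_{,\phi}-\tfrac12\mathcal M_{,\phi}T.$$

Following [6], we take
$$V\propto e^{-\lambda\phi},\qquad m\propto e^{Q\phi},\qquad \mathcal M=1-u,\qquad u=-F/3\propto e^{-\sigma\phi}.$$
We assume $\lambda\sigma F\neq0$ and $H,V,\rho_m,\rho_r,\mathcal M>0$. Reference [6] restricts its critical points to $u\ge0$, whereas we allow both signs.

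### B. Phase space and critical points

Let a prime denote $d/dN$, with $N=\ln a$. Define
$$y^2=\frac V{3H^2},\quad \Omega_I=\frac{\rho_I}{3H^2},\quad \Omega_K=-\frac{\mathcal K}{H^2},\quad z=\frac BH,\quad \epsilon=-\frac{\dot H}{H^2}.$$
Then
$$\begin{aligned}&q\phi''=-(3-\epsilon)q\phi'+3\lambda y^2-3Q\Omega_m-3\sigma u(1-2z+\Omega_K),\\&y'=(\epsilon-\tfrac12\lambda\phi')y,\qquad \Omega_m'=(2\epsilon-3+Q\phi')\Omega_m,\qquad \Omega_r'=(2\epsilon-4)\Omega_r,\\&u'=-\sigma\phi'u,\qquad z'=(\epsilon-1)z,\qquad \Omega_K'=2(\epsilon-1)\Omega_K,\end{aligned}\tag{11}$$
where
$$\epsilon=\Omega_K+\frac{\frac12q\phi'^2+\frac32\Omega_m+2\Omega_r+\sigma u\phi'(1-z)}{1-u},$$
$$\tfrac16q\phi'^2+y^2+\Omega_m+\Omega_r=(1-u)(1-\Omega_K).\tag{12}$$
The curvature variable is $z$ on $O_\pm$, where $\Omega_K=z^2$, and $\Omega_K$ on $C$. Table I lists the points of [6] that we need. The other radiation points of [6], $c_R$ and $f_R$, also have $u=0$.

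**Table I.** Critical points with zero curvature.

| Point | $\phi'_c$ | $u_c$ | $\epsilon_c$ |
|---|---|---|---|
| $a_R$ | $0$ | $0$ | $2$ |
| $d_M$ | $-2Q/q$ | $0$ | $3/2+Q^2/q$ |
| $g$ | $\lambda/q$ | $0$ | $\lambda^2/(2q)$ |
| $h$ | $3/(\lambda+Q)$ | $0$ | $3\lambda/[2(\lambda+Q)]$ |
| $b$ | $0$ | $\lambda/(\lambda+\sigma)$ | $0$ |

By an attractor we mean a hyperbolic sink. Curvature adds the eigenvalue $\epsilon_c-1$ or $2(\epsilon_c-1)$, so a flat attractor remains one exactly when it accelerates. The flat eigenvalues at $g$ are
$$\epsilon_c-3,\qquad \lambda(\lambda+Q)/q-3,\qquad 2\epsilon_c-4,\qquad -\lambda\sigma/q .$$

### C. Perturbations

Take a harmonic with $-\nabla^2=k^2\propto a^{-2}$ and $P^2\equiv k^2-3\mathcal K>0$. In (8), integrate the $\zeta\dot\zeta$ term by parts and use (9) and (10). The gradient-free coefficients of $\alpha\zeta$ and $\zeta^2$ become $3\eta-6\mathcal M\mathcal K$ and $3B\dot{\mathcal M}-3\mathcal M\mathcal K$, apart from the term in $\delta_I^2$.

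With $\chi=\dot\zeta-H\alpha$ and $\delta\rho=\sum_I\eta_I\delta_I$, the quadratic Lagrangian is
$$\begin{aligned}\frac{L_2}{a^3}={}&-3\mathcal M\chi^2-2\mathcal Mk^2\psi\chi-\mathcal M\mathcal Kk^2\psi^2+Y\alpha^2+\alpha(2\mathcal MP^2\zeta-\delta\rho)\\&+(\mathcal M+\tilde B\dot{\mathcal M})P^2\zeta^2+\sum_I\Big[j_I(\dot\delta_I+3\dot\zeta+k^2\psi)-\frac{k^2j_I^2}{2\mu_I}-\frac12\eta_Ic_I^2\delta_I^2\Big].\end{aligned}\tag{13}$$
Introduce $\Pi=a^{-3}\partial L_2/\partial\dot\zeta$. The constraints give
$$\psi=-\frac{\Pi}{2\mathcal MP^2},\qquad 2Y\alpha=H(\Pi-3j)+\delta\rho-2\mathcal MP^2\zeta .\tag{14}$$
Then $L_2=a^3(\Pi\dot\zeta+\sum_Ij_I\dot\delta_I-\mathcal H)$, with
$$\mathcal H=Y\alpha^2+\frac{j(2\Pi-3j)}{4\mathcal M}+\frac{\mathcal K\Pi^2}{4\mathcal MP^2}-(\mathcal M+\tilde B\dot{\mathcal M})P^2\zeta^2+\sum_I\Big[\frac{k^2j_I^2}{2\mu_I}+\frac12\eta_Ic_I^2\delta_I^2\Big].\tag{15}$$
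No short-wavelength or quasi-static approximation has been made.

### D. Stability conditions

Apply the canonical transformation generated by $G=a^3(\mathcal MP^2\zeta^2-\zeta\,\delta\rho)/H$:
$$\Pi=\pi+\frac{2\mathcal MP^2\zeta-\delta\rho}H,\qquad j_I=\hat j_I-\frac{\eta_I\zeta}H .$$
It adds $a^{-3}\partial_tG$ to $\mathcal H$ and turns (14) into $2Y\alpha=H(\pi-3j)$.

Count $\zeta,\hat j_I$ as $O(1)$ and $\pi,\delta_I$ as $O(k)$. Since $a^3P^2\propto a$, the terms of order $k^2$ are
$$\mathcal H_0=\frac{H^2\pi^2}{4Y}+\frac{k^2\zeta^2}{H^2}\Big[\mathcal M(\mathcal K-\dot H)+\dot{\mathcal M}(H-\tilde BH^2)\Big]+\sum_I\Big[\frac{k^2j_I^2}{2\mu_I}+\frac{k^2j_I\zeta}H+\frac12\eta_Ic_I^2\delta_I^2\Big].$$
Using (10) and substituting for $j_I$, we obtain
$$\mathcal H_0=\frac{H^2\pi^2}{4Y}+\frac{Yc_s^2k^2\zeta^2}{H^2}+\frac{k^2\hat j_m^2}{2\mu_m}+\frac{\beta s\dot\phi^2k^2\zeta\hat j_m}{\mu_mH}+\frac{k^2\hat j_r^2}{2\eta_r}+\frac{\eta_r\delta_r^2}6,\tag{16}$$
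where
$$\boxed{\;c_s^2=c_0^2+\frac{\mathcal M_{,\phi}\,\Xi}{q\dot\phi},\qquad c_0^2=1-\frac{\beta s\rho_m}{q\mu_m},\qquad \Xi=\begin{cases}4H&\text{on }C,\\[2pt]-2(H-B)^2/B&\text{on }O_\pm.\end{cases}\;}\tag{17}$$
This holds for arbitrary functions $\mathcal M(\phi)$, $V(\phi)$ and $m(\phi)$.

The momenta in (16) have positive kinetic energy exactly when $q>0$ and $\mu_m>0$. Since $\delta_m$ is absent from (16), $\hat j_m$ is constant at leading order, and the dispersion relation is
$$\omega^2(\omega^2-k^2/3)(\omega^2-c_s^2k^2)=0 .$$
In the variables $(\zeta,\pi/k,\hat j_I,\delta_I/k)$, the full evolution matrix is $k$ times a principal matrix, plus terms bounded in $k$. If $c_s^2<0$, the principal matrix has the simple dominant eigenvalue $|c_s|$. Modes then grow as $\exp\int k|c_s|\,dt$, at a rate unbounded in $k$.

We call a solution **stable** if, whenever $\dot\phi\neq0$,
$$q>0,\qquad \mu_m>0,\qquad c_s^2>0 .\tag{18}$$

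The quantities $q$, $\mu_m$ and $c_0^2$ belong to the minimally coupled model of [3]. The term containing $\Xi$ is the new one, and it does not disappear as the curvature tends to zero: it stays finite on $C$ and diverges on $O_\pm$. As checks, on $C$ it agrees with the Horndeski sound speed [16] for a running Planck mass without braiding. On $O_+$ it vanishes at $H=B$, where the background torsion vanishes.

### E. Stability of the attractors

Let $q>0$, and consider curved solutions that converge to an accelerating attractor. The convergence is exponential in $N$.

**Points $g$ and $h$.** Attraction in the $u$ direction requires $\sigma\phi'_c>0$. Asymptotically $u\propto a^{-\sigma\phi'_c}$ and $z\propto a^{\epsilon_c-1}$, with $\epsilon_c=\lambda\phi_c'/2$. Since $\mathcal M_{,\phi}=\sigma u$,
$$c_s^2-c_0^2=\frac{4\sigma u}{q\phi'}\ \ \text{on }C,\qquad c_s^2-c_0^2=-\frac{2\sigma u(1-z)^2}{q\phi'z}\propto a^{\gamma}\ \ \text{on }O_\pm,\tag{19}$$
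where $\gamma=1-(\lambda+2\sigma)\phi_c'/2$.

This difference tends to zero on $C$, and on $O_\pm$ if $\gamma<0$. On $O_\pm$ with $\gamma>0$ it tends to $+\infty$ for $FB>0$ and to $-\infty$ for $FB<0$. For $\gamma=0$ its limit depends on the solution.

- At $g$ we have $\rho_m/\dot\phi^2\to0$. Thus $\mu_m>0$ at late times exactly when $\beta s\ge0$, and then $c_0^2\to1$. On $C$, late-time stability is equivalent to $\beta s\ge0$. On $O_\pm$ with $\gamma\neq0$, it is equivalent to $\beta s\ge0$ together with either $FB>0$ or $\lambda(\lambda+2\sigma)>2q$.
- At $h$ we have $\rho_m/\dot\phi^2\to\Lambda/3$, where $\Lambda=\lambda(\lambda+Q)-3q>0$. The limit of $\mu_m/H^2$ has the sign of $\Lambda+3\beta s$, and $c_0^2\to1-\beta s\Lambda/[q(\Lambda+3\beta s)]$. Equation (19) then decides stability, except at the borderline equalities.

**Point $b$.** Put $\delta=\phi-\phi_c$ and $\nu=-3\lambda\sigma/q$. Linearizing (11) and using (12),
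$$\delta''+3\delta'+\nu\delta=\frac{6\sigma u_c}q(z-\Omega_K)+O(\Omega_m,\Omega_r).\tag{20}$$
The point is an attractor exactly when $\nu>0$. Now $0<u_c<1$ implies $\lambda\sigma>0$. Hence *every de Sitter attractor with $u_c>0$ has $q<0$ and carries a ghost*.

For $u_c<0$ and $q>0$, the last term of (17) diverges as $\dot\phi\to0$, with the sign of $\Xi\dot{\mathcal M}$. The leading source in (20) decays as $e^{-N}$ on $O_\pm$ and as $e^{-2N}$ on $C$. In both cases the forced solution is $\delta=\text{source}/(\nu-2)$. The exception is $\nu=2$, where on $O_\pm$ it is $N\times\text{source}$. Nonlinear corrections decay faster than the leading terms used below.

- On $O_\pm$ with $\nu\ge2$, the forced solution dominates. It has $\Xi\dot{\mathcal M}>0$ and $\dot\phi^2\gg\rho_m$. Every converging solution is eventually stable if $\beta s\ge0$, and none is if $\beta s<0$.
- On $C$ with $\nu>9/4$, the homogeneous solution oscillates with envelope $e^{-3N/2}$. If it is present, $\Xi\dot{\mathcal M}$ changes sign infinitely often. If it is absent, the forced solution has $\Xi\dot{\mathcal M}<0$. No converging solution is eventually stable.
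- In the remaining cases, the slowest homogeneous mode generically dominates, with a free sign and with $\dot\phi^2\gg\rho_m$. Late-time stability is then equivalent to $\beta s\ge0$ and $\Xi\dot{\mathcal M}>0$.

## V. Cosmological Histories

### A. Turning points

Let $q>0$. On $O_\pm$, Eq. (9) gives $H>|B|$. Thus $\sigma u\,\Xi$ never vanishes on any curved branch.

Suppose that $\dot\phi$ takes both signs. The set of times with $\sigma u\,\Xi\dot\phi<0$ then has a boundary point at which $\dot\phi=0$. As that point is approached from within the set, $\mu_m\to\rho_m>0$ and $c_0^2$ stays bounded. Equation (17) gives $c_s^2\to-\infty$. This proves:

> **Result 1.** On every stable solution with nonzero curvature, $\phi$ is monotonic.

There are three consequences.

First, consider a complete orbit that leaves a point with $u_c=0$ as $N\to-\infty$ and converges to $g$ or $h$. It has $u\to0$ at both ends and $u\neq0$ in between, so $\phi$ must turn. Combining this with the ghost at $b$, we find that *for $F<0$, the sector of [6], no complete curved orbit from $a_R$, $c_R$ or $f_R$ to $g$, $h$ or $b$ is stable when its endpoint is an attractor*.

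Second, $\phi'$ has the sign of $-Q$ at $d_M$, and the sign of $\lambda$ at $g$ and $h$. A stable passage from $d_M$ to either point needs $Q\lambda\le0$. Acceleration at $h$ needs $Q/\lambda>1/2$, so it cannot follow $d_M$ stably. This sign mismatch also underlies the background obstruction of [17].

Third, none of the three numerical histories of [6] is stable when a sufficiently small nonzero curvature is added. The first and third pass from $d_M$ to $g$ or $h$ with $Q\lambda>0$, and this reversal of $\phi$ persists by continuity. The second has $q=-0.6$.

### B. A stable global attractor

Assume
$$q>0,\qquad \lambda>0,\qquad \sigma>0,\qquad \lambda^2<2q,\qquad Q\le0 .\tag{21}$$
Then $g$ is an accelerating attractor. Consider any solution on $O_+$ with $F>0$ and $\phi'(N_i)>0$.

At $\phi'=0$, Eq. (11) gives
$$q\phi''=3\lambda y^2-3Q\Omega_m-3\sigma u(1-z)^2>0 .$$
So $\phi'$ stays positive and $u<0$ increases. By (12) all variables are bounded, and the solution exists for all $N\ge N_i$.

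Suppose that $\phi$ were bounded. Then $\phi'$ is integrable and $\phi''$ is bounded, so $\phi'\to0$. Also $V$ tends to a positive constant, while $\rho$ and $B$ tend to zero. Equation (9) gives $y^2\to\lim\mathcal M\ge1$, and (11) gives $\liminf q\phi''\ge3\lambda$. This is a contradiction. Hence $\phi\to\infty$ and $u\to0$.

We now use a monotone function of the standard type [18], $Z_g=y/(1-\lambda\phi'/6)$. Its denominator is bounded away from zero for small $|u|$, by (12) and (21). On $u=0$, Eqs. (11) and (12) give
$$\Big(1-\frac{\lambda\phi'}6\Big)(\ln Z_g)'=\frac q2\Big(\phi'-\frac\lambda q\Big)^2+\Big(\frac32-\frac{\lambda(\lambda+Q)}{2q}\Big)\Omega_m+\Big(2-\frac{\lambda^2}{2q}\Big)\Omega_r+\Big(1-\frac{\lambda^2}{2q}\Big)\Omega_K .\tag{22}$$
All coefficients are positive, and the right side vanishes only at $g$. The function $(\ln Z_g)'$ extends continuously to the compact state space, including $y=0$. Outside any neighborhood of $g$, it therefore exceeds a positive constant once $|u|$ is small. Since $Z_g$ is bounded, the orbit enters every such neighborhood, and so it converges to the sink $g$.

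Along this solution $\Xi<0$ and $\dot{\mathcal M}<0$. If $0\le\beta s<q$, then $\mu_m>0$ and $c_s^2>c_0^2\ge1-\beta s/q>0$. We have proved:

> **Result 2.** Assume (21) and $0\le\beta s<q$. Every solution on $O_+$ with $F>0$ and initially $\dot\phi>0$ is stable at all later times and converges to $g$. Neither the curvature nor the coupling needs to be small.

For $\beta s>0$, the individual scalar modes also stay bounded on any stable solution that converges to $g$. The Hamiltonian (15) gives
$$\begin{aligned}&\dot\zeta=H\alpha+\frac j{2\mathcal M}+\frac{\mathcal K\Pi}{2\mathcal MP^2},&&\dot\Pi+3H\Pi=2P^2\big[\mathcal M\alpha+(\mathcal M+\tilde B\dot{\mathcal M})\zeta\big],\\&\dot\delta_I=-3H\alpha+\frac{\Pi-3j}{2\mathcal M}+\frac{k^2j_I}{\mu_I},&&\dot j_I+3Hj_I=-\eta_I(\alpha+c_I^2\delta_I).\end{aligned}$$
Set $U_1=(\zeta,\delta_m,\delta_r,kj_r/\eta_r)$ and $U_2=(\Pi/H,j_m/H)$. The ratio $\mathcal K/P^2$ and the product $a^3\eta_r/k$ are constant. The quantities $k/H$, $k^2/\mu_m$, $\Omega_I$, $\eta_r/(kH)$ and $\tilde B\dot{\mathcal M}P^2/H^2$ all decay exponentially in $N$. Hence
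$$U_1'=\mathsf C\,U_2+\mathsf R_1U,\qquad U_2'=-(3-\epsilon_c)U_2+\mathsf R_2U,$$
where $\mathsf C$ is constant and $\mathsf R_{1,2}$ decay exponentially. The constant part generates a bounded semigroup, so Gronwall's inequality bounds $U$. It follows that $U_2\to0$ and that $U_1$ has a finite limit.

### C. The radiation, matter and acceleration sequence

Suppose that $g$ is an accelerating attractor and that $0<2Q^2<|q|$. For $q>0$ the last condition says only that $\Omega_{de}<1/3$ at $d_M$. A *history of accuracy $d$* is a curved solution that starts at a finite time within distance $d$ of $a_R$, later passes within $d$ of $d_M$, and converges to $g$.

> **Result 3.** Stable histories of every accuracy $d>0$ exist if and only if
> $$1+2\beta>0,\qquad \beta s\ge0,\qquad Q\lambda<0 .\tag{23}$$
> They then contain open sets of initial data on $O_+$ with $F>0$ and on $O_-$ with $F<0$. If $\beta s<q$, this also holds on $C$ with $F<0$.

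For necessity, the first condition is part of (18). The second follows from $\rho_m/\dot\phi^2\to0$ at $g$. The third follows from Result 1.

For sufficiency, we may take $\lambda>0$ by sending $\phi\to-\phi$, and then (21) holds. Begin on the invariant set $u=y=\Omega_K=0$. There $Z_d=\sqrt{\Omega_m}/(1+Q\phi'/3)$ is bounded and satisfies
$$\Big(1+\frac{Q\phi'}3\Big)(\ln Z_d)'=\frac q4\Big(\phi'+\frac{2Q}q\Big)^2+\Big(\frac12-\frac{Q^2}q\Big)\Omega_r .$$
The right side vanishes only at $d_M$. Within this set $d_M$ is a sink, with eigenvalues $Q^2/q-3/2$ and $2Q^2/q-1$. By the argument following (22), every orbit with $\Omega_m>0$ converges to $d_M$.

Start such an orbit near $a_R$ with $\phi'>0$, and give it a sufficiently small $y>0$. It still passes within $d$ of $d_M$. The argument of Section V B, with $u=z=0$, shows that it keeps $\phi'>0$ and converges to $g$. On this reference orbit $\phi'$ has a positive lower bound.

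Since $g$ is a sink of the full system, orbits with small initial $u$ and curvature stay uniformly close to the reference orbit for all $N\ge N_i$. They are therefore histories of accuracy $d$ with $\phi'>0$. The stated signs of $F$ give $\Xi\dot{\mathcal M}>0$, so $c_s^2>c_0^2\ge1-\beta s/q$. This proves stability when $\beta s<q$.

If $\beta s\ge q$, we still have $c_0^2\to1$ at $g$. So $c_0^2>0$ after some time $N_1$, uniformly for these orbits. On $O_\pm$, choose $|z/u|$ sufficiently small at $N_i$. By (19), $c_s^2-c_0^2$ then exceeds $\beta s/q$ throughout $[N_i,N_1]$. This completes the proof.

These histories begin at a finite time, such as the end of reheating, so they are consistent with the exclusion of complete orbits in Section V A.

## VI. Concluding Remarks

We have extended the stability analysis of [6] from homogeneous flat perturbations to inhomogeneous perturbations at any nonzero curvature. The scalar mode hidden on flat backgrounds propagates with the sound speed (17), and stability forces the field to be monotonic. This excludes the three sample histories of [6] at small nonzero curvature. The de Sitter attractor with $u_c>0$ always carries a ghost. The sequence $a_R\to d_M\to g$ can be realized stably exactly under the conditions (23), which require the energy coupling and the potential to push the field in the same direction.

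These results are linear, and they concern actions linear in $T$. They do not establish nonlinear stability or describe an exactly flat universe. We have allowed superluminal sound speeds, which occur on the stable open branches. Near a turning point, Eq. (17) suggests that the unstable interval lasts roughly $|\sigma u\,\Xi/(qc_0^2\ddot\phi)|$. A weaker coupling thus moves the instability to shorter wavelengths, where an ultraviolet completion could change the outcome.
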